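\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\supp}{\operatorname{supp}}

\title[Unfolding along strongly connected components]{Unfolding of sign-skew-symmetric matrices along strongly connected components and applications to totality and sign-coherence}
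\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a sign-skew-symmetric integer matrix has an unfolding if and only if each of its strongly connected components has one. The unfolding theorem of Huang and Li for acyclic matrices is the case where all components are points. It follows that a matrix is totally sign-skew-symmetric as soon as the symmetrizability condition holds along its \emph{oriented} cycles. As applications, we obtain positivity and constant term $1$ for the $F$-polynomials of these matrices, and we determine the acyclic real matrices with sign-coherent $c$-vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

A cluster algebra in the sense of Fomin and Zelevinsky \cite{FZ1} requires a matrix which stays sign-skew-symmetric under all sequences of mutations. Such a matrix is called totally sign-skew-symmetric. Skew-symmetrizable matrices have this property, and so does a family of $3\times3$ matrices in \cite[Proposition 4.7]{FZ1}. Berenstein, Fomin and Zelevinsky asked whether acyclic matrices have it \cite[Problem 1.28]{BFZ}.

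Huang and Li answered this question by unfolding \cite{HL}. Building on the finite unfoldings of \cite{FST,D}, they covered every acyclic sign-skew-symmetric matrix by a locally finite quiver with a group action. They then used a $2$-Calabi--Yau category to show that all orbit mutations of this quiver are defined. Later work, such as \cite{LP,Liu}, studies cluster algebras whose matrix is assumed to be total, and Li and Pan \cite{LP} name the search for conditions of totality as one of the main remaining problems. To our knowledge, the three classes above and their mutations are the only classes of integer matrices that have been proved to be total.

In this paper we remove the acyclicity hypothesis from the unfolding theorem. The result is a criterion which is both necessary and sufficient.

\medskip\noindent
{\bf Theorem \ref{main}.} {\em A covering of a sign-skew-symmetric matrix $B$ is an unfolding if and only if its restriction to each strongly connected component of $B$ is an unfolding.}

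\medskip
Our coverings include those of \cite{HL}, but they may be skew-symmetrizable and may carry weights in place of a group action. The theorem has the following consequences.

\medskip
(I) The existence of an unfolding is decided on the components.

\noindent
{\bf Theorem \ref{exist}.} {\em A sign-skew-symmetric integer matrix has an unfolding if and only if each of its strongly connected components has one. The same holds for unfoldings by quivers with a group action.}

\medskip
(II) A sign-skew-symmetric matrix is skew-symmetrizable when a product identity holds along all of its cycles, and it is acyclic when it has no oriented cycles. For totality, the identity is needed only on the oriented cycles.

\noindent
{\bf Theorem \ref{total}.} {\em Let $B$ be a sign-skew-symmetric integer matrix such that
\begin{equation}\label{cyc}
|b_{i_1i_2}b_{i_2i_3}\cdots b_{i_pi_1}|=|b_{i_2i_1}b_{i_3i_2}\cdots b_{i_1i_p}|
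\quad\text{whenever } b_{i_1i_2},b_{i_2i_3},\dots,b_{i_pi_1}>0 .
\end{equation}
Then $B$ has an equivariant unfolding and is totally sign-skew-symmetric.}

Example \ref{new} gives such a matrix which is mutation equivalent neither to an acyclic nor to a skew-symmetrizable matrix. Positivity and the constant term property of $F$-polynomials hold for all these matrices (Theorem \ref{positive}).

\medskip
(III) Akagi and Chen \cite{AC} asked which real exchange matrices have sign-coherent $c$-vectors. The answer is known in rank $2$, in finite Coxeter type, for matrices diagonally conjugate to integer ones \cite{AC}, and for cluster-cyclic matrices of rank $3$ \cite{AC2}; see also \cite{AY}. We settle the acyclic case in every rank. Put
\[
\mathcal K=\{4\cos^2(\pi/m)\mid m=2,3,\dots\}\cup[4,\infty).
\]
{\bf Theorem \ref{real}.} {\em An acyclic real sign-skew-symmetric matrix is total and has sign-coherent $c$-vectors if and only if $-b_{ij}b_{ji}\in\mathcal K$ for all $i,j$.}

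\medskip
We do not decide which strongly connected matrices have unfoldings, nor whether every totally sign-skew-symmetric integer matrix has one.

The proof runs as follows. We restrict the scattering diagram \cite{GHKK} of the covering to a finite-dimensional subspace on which the folded matrix is skew-symmetric. If an orbit mutation creates a $2$-cycle, then an incoming wall appears in this subspace. We encode it by a vector supported on two labels and mutate this vector back to the initial matrix. There it must be supported on one strongly connected component. Finally we show that mutations inside a component shrink its support at least as much as arbitrary mutations do. This produces a $2$-cycle in an unfolding of a component, which is impossible.

Several ingredients come from earlier work. Scattering diagrams were restricted to the fixed space of a finite group in \cite{Z,CMQ}. Foldings with real weights appear in \cite{DT}. The weight in Lemma \ref{modular} is the square root of the modular function used in the mass transport principle \cite{BLPS}. Lemma \ref{flow} uses the attractor flow of \cite{KS}. Proposition \ref{reduction} is modelled on the projection of $g$-cones to a subset of indices \cite{Mu,CL}; see also \cite{AY}. We do not use the results of \cite{HL}, so we also obtain a new proof of its main theorem.

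Section 2 defines coverings, constructs them, and deduces (I) and (II) from Theorem \ref{main}. Sections 3 and 4 prepare the facts on walls. Section 5 proves Theorem \ref{main}, and Section 6 contains the applications.

\medskip
Throughout, $I$ is a finite set and $[x]_+=\max(x,0)$. A real matrix $B=(b_{ij})_{i,j\in I}$ is {\bf sign-skew-symmetric} if for all $i,j$ either $b_{ij}=b_{ji}=0$ or $b_{ij}b_{ji}<0$. Its {\bf mutation} $\mu_k(B)=(b'_{ij})$ is given by $b'_{ij}=-b_{ij}$ if $k\in\{i,j\}$, and otherwise by
\[
b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ .
\]
We call $B$ {\bf totally sign-skew-symmetric}, or {\bf total}, if all its iterated mutations are sign-skew-symmetric.

Let $\Delta(B)$ be the directed graph on $I$ with an arrow $i\to j$ when $b_{ij}>0$. For $J\subseteq I$ we write $B_J$ for the principal submatrix on $J$. The {\bf components} of $B$ are the strongly connected components $J$ of $\Delta(B)$, or the corresponding matrices $B_J$. Thus $B$ is {\bf acyclic} exactly when all its components are points. A subset $J$ is {\bf initial} if $b_{ij}\ge0$ for all $i\in J$, $j\notin J$, and {\bf terminal} if its complement is initial.

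\section{Unfolding and totality of sign-skew-symmetric matrices}

\subsection{Coverings and unfoldings}

Let $A=(a_{uv})_{u,v\in U}$ be an integer matrix on a possibly infinite set $U$. We always assume that $A$ is {\bf locally finite}, that is, each row and column has finitely many nonzero entries. We also assume that $A$ is {\bf skew-symmetrizable}, and we fix positive rational numbers $\delta_u$ with $\delta_ua_{uv}=-\delta_va_{vu}$. Two vertices $u,v$ are {\bf adjacent} if $a_{uv}\ne0$.

Let $X\subseteq U$ be {\bf independent}, meaning that no two of its vertices are adjacent. Define $\mu_X(A)=(a'_{uv})$ by $a'_{uv}=-a_{uv}$ if $u\in X$ or $v\in X$, and otherwise by
\begin{equation}\label{orbit}
a'_{uv}=a_{uv}+\sum_{z\in X}\big([a_{uz}]_+[a_{zv}]_+-[-a_{uz}]_+[-a_{zv}]_+\big).
\end{equation}
This matrix is locally finite, it is skew-symmetrizable with the same $\delta$, and $\mu_X\mu_X(A)=A$. For finite $X$, the operation $\mu_X$ is the product of the commuting mutations $\mu_z$, $z\in X$.

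\begin{Definition}
A {\bf labelled matrix} $\Sigma=(A,\pi)$ is such a matrix with a surjection $\pi:U\to I$ whose fibres $U_i$ are independent.

(1) $\Sigma$ is {\bf admissible at $k$} if, for each $j$, the entries $a_{uv}$ with $u\in U_k$, $v\in U_j$ are all $\ge0$ or all $\le0$. In this case its {\bf orbit mutation} is $\mu_k\Sigma=(\mu_{U_k}(A),\pi)$. It is {\bf admissible} if it is admissible at every $k$. It is {\bf totally admissible} if it and all its iterated orbit mutations are admissible.

(2) A function $\rho:U\to\R_{>0}$ is a {\bf weight} if the number
\begin{equation}\label{weight}
b_{ij}=\rho_v^{-1}\sum_{u\in U_i}\rho_ua_{uv}\qquad(v\in U_j)
\end{equation}
does not depend on $v$. Then $(b_{ij})$ is the {\bf folded matrix} of $\rho$. The weight is {\bf balanced} if its folded matrix is skew-symmetric.
\end{Definition}

If $\Sigma$ is admissible, the sign of $b_{ij}$ is the sign of the block $U_i\times U_j$ of $A$. Hence every folded matrix is sign-skew-symmetric, and any two folded matrices have the same signs. For $J\subseteq I$, put $U_J=\pi^{-1}(J)$ and let $\Sigma^J$ be the restriction of $\Sigma$ to $U_J$. Weights restrict to weights, and restriction commutes with $\mu_k$ for $k\in J$.

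\begin{Lemma}\label{commute}
If $\Sigma$ is admissible at $k$, then $\mu_k\Sigma$ is a labelled matrix which is admissible at $k$. A weight of $\Sigma$ with folded matrix $B$ is a weight of $\mu_k\Sigma$ with folded matrix $\mu_k(B)$. In particular, a balanced weight stays balanced.
\end{Lemma}

\begin{proof}
If $u,v$ have the same label and $z\in U_k$, then $a_{uz}a_{zv}\le0$. So the sum in (\ref{orbit}) vanishes and the fibres stay independent. The blocks in row or column $k$ only change sign. By admissibility at $k$, we have for $z\in U_k$ and $v\in U_j$
\[
\sum_{u\in U_i}\rho_u[\pm a_{uz}]_+=\rho_z[\pm b_{ik}]_+,\qquad
\sum_{z\in U_k}\rho_z[\pm a_{zv}]_+=\rho_v[\pm b_{kj}]_+ .
\]
Now multiply (\ref{orbit}) by $\rho_u$ and sum over $u\in U_i$.
\end{proof}

\begin{Definition}
A {\bf covering} of a real matrix $B$ is an admissible labelled matrix which has a weight with folded matrix $B$ and also has a balanced weight. An {\bf unfolding} is a totally admissible covering. A covering of $B$ is {\bf equivariant} if the label-preserving automorphisms of $A$ act transitively on each $U_i$, and the constant weight $1$ has folded matrix $B$.
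\end{Definition}

In the equivariant case the balanced weight comes for free.

\begin{Lemma}\label{modular}
Let $\Sigma$ be a labelled matrix. Suppose that a group $\Gamma$ of automorphisms of $A$ has the sets $U_i$ as its orbits. Then $\Sigma$ has a balanced weight.
\end{Lemma}

\begin{proof}
Let $\Gamma_u$ be the stabilizer of $u$. If $u,v$ lie in the same connected component of the adjacency graph, then the orbit $\Gamma_uv$ is finite by local finiteness. Moreover
\[
|\Gamma_uv|/|\Gamma_vu|=[\Gamma_u:H]/[\Gamma_v:H]
\]
for every subgroup $H$ of finite index in $\Gamma_u\cap\Gamma_v$. This ratio is therefore multiplicative along triples of vertices. So it equals $\kappa_u/\kappa_v$ for some positive function $\kappa$ on $U$. Put $\rho_u=\sqrt{\kappa_u\delta_u}$.

Let $O$ be a $\Gamma$-orbit of adjacent pairs $(u,v)\in U_i\times U_j$. The numbers
\[
\alpha_O=|\Gamma_vu|,\qquad\beta_O=|\Gamma_uv|,\qquad
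\sigma_O=a_{uv}\sqrt{\delta_u/\delta_v}=\operatorname{sgn}(a_{uv})\sqrt{-a_{uv}a_{vu}}
\]
depend only on $O$. Each $v\in U_j$ occurs in exactly $\alpha_O$ pairs of $O$. Hence the right side of (\ref{weight}) equals $\sum_O\sigma_O\sqrt{\alpha_O\beta_O}$, which does not depend on $v$. Reversing the pairs exchanges $\alpha_O$ with $\beta_O$ and negates $\sigma_O$. So $\rho$ is balanced.
\end{proof}

Thus the coverings and unfoldings of \cite{HL} are exactly our equivariant ones with $A$ skew-symmetric. Admissibility is the absence of $\Gamma$-$2$-cycles in the language of that paper. A skew-symmetrizable integer matrix is an equivariant unfolding of itself, with $U=I$.

\subsection{Gluing coverings of the components}

\begin{Lemma}\label{ranktwo}
Let $b,c>0$ with $bc\in\mathcal K$. Then $\left(\begin{smallmatrix}0&b\\-c&0\end{smallmatrix}\right)$ has a skew-symmetric covering. If $b,c$ are integers, it can be chosen equivariant.
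\end{Lemma}

\begin{proof}
We give a bipartite graph on $U_1\sqcup U_2$ and put $a_{uv}=1=-a_{vu}$ on its edges, where $u\in U_1$. For integers $b,c$, take the complete bipartite graph with $|U_1|=b$ and $|U_2|=c$.

In general put $\lambda=\sqrt{bc}$. If $\lambda=2\cos(\pi/m)$, take the path on $1,\dots,m-1$ and $w_p=\sin(p\pi/m)$. If $\lambda=q+q^{-1}$ with $q\ge1$, take the path on $\Z$ and $w_p=q^p$. Label the vertices by parity. The sum of $w$ over the neighbours of $p$ is $\lambda w_p$, so $w$ is a balanced weight. Multiplying $w$ by $b/\lambda$ on $U_1$ gives a weight with the required folded matrix.
\end{proof}

\begin{Construction}\label{glue}
Let $B$ be sign-skew-symmetric. Choose a covering of each component of $B$. For each arrow $i\to j$ between different components, choose a covering of $B_{\{i,j\}}$. Call these finitely many coverings the {\bf pieces}.

For each connected component of the underlying graph of $\Delta(B)$, start with one copy of one of its pieces. Then repeat the following step. For every vertex $v$ constructed so far, and every piece which contains the label $\pi(v)$ and has no copy through $v$, take a new copy of that piece and identify one of its vertices of label $\pi(v)$ with $v$. On the new copy, rescale each of the three functions ($\delta$, the weight, and the balanced weight) by a constant so that it takes the value already given at $v$. Let $\Sigma$ be the union of all stages.
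\end{Construction}

\begin{Lemma}\label{glued}
$\Sigma$ is a covering of $B$. Its restriction to a component of $B$ is a disjoint union of copies of the chosen covering of that component. If all pieces are skew-symmetric, or all are equivariant, then so is $\Sigma$.
\end{Lemma}

\begin{proof}
A vertex of label $j$ lies in exactly one copy of each piece containing $j$, so $\Sigma$ is locally finite. Two distinct labels $i,j$ lie together in at most one piece. Hence admissibility and the sums (\ref{weight}) can be checked inside that piece. This proves the first two assertions, and the skew-symmetric case is clear.

Suppose the pieces are equivariant, and let $v,v'$ have the same label. Take copies of one piece through $v$ and through $v'$, and an isomorphism $g$ between them with $gv=v'$. Whenever $g$ is defined at a vertex $z$, extend it to the remaining copies through $z$ by isomorphisms onto the corresponding copies through $gz$ which send $z$ to $gz$. The copies are glued in the pattern of a tree, so no conflict arises. In the limit we obtain a label-preserving automorphism.
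\end{proof}

\subsection{Statement of the unfolding theorem and totality}

\begin{Theorem}[Unfolding theorem]\label{main}
Let $\Sigma$ be a covering of a real sign-skew-symmetric matrix $B$. Then $\Sigma$ is an unfolding of $B$ if and only if $\Sigma^J$ is an unfolding of $B_J$ for every component $J$ of $B$.
\end{Theorem}

The proof is given at the end of Section 5. We first draw the consequences.

\begin{Theorem}\label{exist}
Let $B$ be a sign-skew-symmetric matrix.

(1) If $B$ is an integer matrix, then it has an unfolding if and only if each of its components has one. The same holds for equivariant unfoldings, and for equivariant skew-symmetric unfoldings.

(2) Suppose that $B$ is real, that each component has an unfolding, and that $-b_{ij}b_{ji}\in\mathcal K$ whenever $i,j$ lie in different components. Then $B$ has an unfolding.
\end{Theorem}

\begin{proof}
An unfolding of each kind restricts to one of the same kind. Conversely, apply Construction \ref{glue} to the given unfoldings and to the coverings of Lemma \ref{ranktwo}. Note that $\mathcal K$ contains all nonnegative integers. A disjoint union of copies of an unfolding is an unfolding, because orbit mutations act in the same way on all copies. So Lemma \ref{glued} and Theorem \ref{main} apply.
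\end{proof}

\begin{Theorem}\label{total}
Every matrix with an unfolding is totally sign-skew-symmetric. Every sign-skew-symmetric integer matrix satisfying (\ref{cyc}) has an equivariant unfolding, and hence is totally sign-skew-symmetric.
\end{Theorem}

\begin{proof}
By Lemma \ref{commute}, each iterated mutation of a matrix with an unfolding is the folded matrix of an admissible labelled matrix. This proves the first assertion.

Assume (\ref{cyc}), and fix a vertex $o$ in a component $J$. For $j\in J$, let $\delta_j$ be the product of the ratios $|b_{pq}/b_{qp}|$ over the arrows $p\to q$ of an oriented path from $o$ to $j$. Any two such paths can be closed up by the same oriented path from $j$ to $o$. So (\ref{cyc}) shows that $\delta_j$ is well defined. It skew-symmetrizes $B_J$. Thus each component is an equivariant unfolding of itself, and Theorem \ref{exist} applies.
\end{proof}

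The conclusion can be iterated. A {\bf triangular extension} of $B_1$ and $B_2$ is a sign-skew-symmetric matrix $\left(\begin{smallmatrix}B_1&P\\-Q&B_2\end{smallmatrix}\right)$ in which $P$ and $Q$ have nonnegative entries.

\begin{Corollary}
The class of integer matrices with an equivariant unfolding contains all skew-symmetrizable ones. It is closed under mutations, principal submatrices and triangular extensions.
\end{Corollary}

\begin{proof}
For mutations use Lemma \ref{commute}, and for submatrices use restriction. The components of a triangular extension are those of $B_1$ and those of $B_2$, so Theorem \ref{exist} applies.
\end{proof}

\begin{Example}\label{new}
With indices $0,1,2,3$, let
\[
B=\begin{pmatrix}0&1&4&0\\-1&0&2&-2\\-1&-2&0&2\\0&2&-2&0\end{pmatrix},\qquad
B^\circ=\begin{pmatrix}0&1&2&0\\-1&0&2&-2\\-2&-2&0&2\\0&2&-2&0\end{pmatrix}.
\]
The only oriented cycle of $B$ is $1\to2\to3\to1$, and it satisfies (\ref{cyc}). So $B$ is total. A skew-symmetrizer would satisfy $\delta_0=\delta_1=\delta_2=4\delta_0$. Hence neither $B$ nor any of its iterated mutations is skew-symmetrizable.

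No iterated mutation of $B$ is acyclic either. To see this, apply Construction \ref{glue} to $B^\circ$, with every piece covered by itself. On the piece $\{0,2\}$, the weight $(2,1)$ has folded matrix $B_{\{0,2\}}$. So the resulting labelled matrix is an unfolding of both $B^\circ$ and $B$. Therefore the same mutation sequence gives the same signs for $B^\circ$ and for $B$. But the quiver of $B^\circ$ contains the Markov quiver, all of whose mutations are oriented cycles, and a full subquiver of a mutation-acyclic quiver is mutation-acyclic \cite{BMR}.
\end{Example}

Some condition on oriented cycles is necessary. For $\left(\begin{smallmatrix}0&1&-2\\-1&0&1\\1&-1&0\end{smallmatrix}\right)$, mutation at $2$ gives $b'_{13}=-1$ and $b'_{31}=0$.

\section{Walls of locally finite skew-symmetrizable matrices}

\subsection{Linear maps attached to a mutation}

Let $N=\bigoplus_{u\in U}\Z e_u$, and let $N^+$ be the set of its nonzero elements with nonnegative coordinates. For $\theta\in\R^U$ and $n,n'\in N$, put
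\[
\langle\theta,n\rangle=\sum_u\delta_u\theta_un_u,\qquad
\omega(n,n')=\langle An,n'\rangle,\qquad
n^\perp=\{\theta\mid\langle\theta,n\rangle=0\}.
\]
The form $\omega$ is skew-symmetric. For an independent set $X$ and a sign $\ep$, define linear maps $E=E_{X,\ep}$ on $\R^U$ and $L=L_{X,\ep}$ on $N$ by
\begin{equation}\label{EL}
\begin{aligned}
(E\theta)_u&=-\theta_u,& (Ln)_u&=-n_u+\sum_v[-\ep a_{uv}]_+n_v&&(u\in X),\\
(E\theta)_v&=\theta_v+\sum_{u\in X}[\ep a_{vu}]_+\theta_u,& (Ln)_v&=n_v&&(v\notin X).
\end{aligned}
\end{equation}
Direct substitution shows that $E$ and $L$ are involutions and that
\begin{equation}\label{rel}
\langle E\theta,Ln\rangle=\langle\theta,n\rangle,\qquad \mu_X(A)\,L=E\,A .
\end{equation}
So $L$ carries the form $\omega$ of $A$ to that of $\mu_X(A)$. The matrix $\mu_X(A)$ with the sign $-\ep$ gives the same maps $E$ and $L$. Since $[-\ep a_{uv}]_+/\delta_v=[\ep a_{vu}]_+/\delta_u$, the map $L$ is also an automorphism of the lattice $N^\circ=\bigoplus_u\Z\,\delta_u^{-1}e_u$.

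\subsection{Scattering diagrams}

Suppose first that $U$ is finite. Let $\mathfrak g$ be the Lie algebra with basis $X_n$, $n\in N^+$, and bracket $[X_n,X_{n'}]=\omega(n',n)X_{n+n'}$. It is graded by $|n|=\sum n_u$.

A {\bf wall} is a rational polyhedral cone $\mathfrak d$ spanning $n^\perp$, for a primitive $n\in N^+$, together with an element $\exp(\sum_{p\ge1}c_pX_{pn})$. It is {\bf outgoing} if $An\notin\mathfrak d$. A {\bf scattering diagram} is a collection of walls, only finitely many of which are nontrivial up to any given degree. It is {\bf consistent} if the ordered product of the elements met along any generic loop is trivial, each element being raised to the power $\pm1$ according to the direction of crossing. Two diagrams are {\bf equivalent} if they have the same products along generic paths. We use the following results.

\begin{Theorem}[{\cite[Theorems 1.12 and 1.24]{GHKK}}]\label{GHKK}
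(1) There is a consistent scattering diagram $\mathfrak D(A)$, unique up to equivalence, which consists of the hyperplanes $e_u^\perp$ with the elements $\exp\big(\delta_u^{-1}\sum_{p\ge1}(-1)^{p-1}p^{-2}X_{pe_u}\big)$ and of outgoing walls.

(2) Let $u\in U$ and let $\ep$ be a sign. Up to equivalence, the maps $\theta\mapsto E_{\{u\},\ep}\theta$ and $X_n\mapsto X_{L_{\{u\},\ep}n}$ carry the part of $\mathfrak D(A)$ in $\{\ep\theta_u>0\}$ onto the part of $\mathfrak D(\mu_uA)$ in $\{\ep\theta_u<0\}$.
\end{Theorem}

In the notation of \cite{GHKK}, we have $\epsilon_{uv}=a_{vu}$, the numbers $d_u$ are proportional to $\delta_u^{-1}$, and the $\theta_u$ are the coordinates in the basis $f_u$. The injectivity assumption made there is met by adding principal coefficients. The diagram does not depend on the frozen directions, which we omit; see \cite{Re} and \cite[Part III]{N}.

Let $n\in N^+$, not necessarily primitive. Call $\theta\in n^\perp$ {\bf generic} if it is orthogonal only to elements of $N$ proportional to $n$. For such $\theta$, let $c_n(\theta)$ be the coefficient of $X_n$ in the sum of the logarithms of the elements on the walls through $\theta$. It depends only on the equivalence class of $\mathfrak D(A)$. Define
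\[
W_A(n)=\text{the closure of }\{\theta\in n^\perp\text{ generic}\mid c_n(\theta)\ne0\}.
\]
This is a finite union of polyhedral cones, each spanning $n^\perp$.

\begin{Lemma}[cf. {\cite[Theorem 33]{Mu}}]\label{restrict}
If $\supp n\subseteq Y\subseteq U$, then $\theta\in W_A(n)$ if and only if $\theta|_Y\in W_{A_Y}(n)$.
\end{Lemma}

\begin{proof}
The $X_{n'}$ with $\supp n'\not\subseteq Y$ span an ideal of $\mathfrak g$. The image of $\mathfrak D(A)$ modulo this ideal and the pullback of $\mathfrak D(A_Y)$ to $\R^U$ are both consistent. Both consist of the initial hyperplanes $e_u^\perp$, $u\in Y$, and of outgoing walls. They are equivalent by the uniqueness in \cite[Theorem 1.12]{GHKK}, applied with the indices outside $Y$ frozen.
\end{proof}

For infinite $U$, we \emph{define} $W_A(n)$ by the condition in Lemma \ref{restrict}, using any finite $Y\supseteq\supp n$. The lemma then holds for all $U$ and $Y$. We also put $W_A(-n)=W_A(n)$. There are no outgoing walls in rank one, so
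\begin{equation}\label{simple}
W_A(pe_u)=e_u^\perp\qquad(p\ne0).
\end{equation}

\begin{Lemma}\label{mutwall}
Let $X$ be independent, $n\in N^+$ and $\theta\in W_A(n)$. Suppose that $\ep\theta_u>0$ for all $u\in X$. Then $L_{X,\ep}n\in N^+$ and $E_{X,\ep}\theta\in W_{\mu_X(A)}(L_{X,\ep}n)$.
\end{Lemma}

\begin{proof}
For finite $U$ and a single vertex, this follows from Theorem \ref{GHKK}(2) by taking closures. For finite $U$ and general $X$, mutate the vertices of $X$ one at a time. Mutation at one of them does not change the rows, columns or $\theta$-coordinates of the others.

In general, let $Y$ consist of $\supp n$ and the vertices of $X$ adjacent to it. This finite set contains the support of $L_{X,\ep}n$. This vector, the matrix $\mu_X(A)_Y$ and the point $(E_{X,\ep}\theta)|_Y$ can all be computed from $A_Y$, $X\cap Y$ and $\theta|_Y$. So Lemma \ref{restrict} reduces the claim to the finite case.
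\end{proof}

\subsection{Walls and initial subsets}

For $Y\subseteq U$ put $n_Y=\sum_{u\in Y}n_ue_u$.

\begin{Lemma}\label{flow}
Let $n\in N^+$ and $Y\subseteq U$. Suppose that $a_{uv}\ge0$ for all $u\in Y\cap\supp n$ and $v\in\supp n\setminus Y$. Then $\langle\theta,n_Y\rangle\le0$ for all $\theta\in W_A(n)$.
\end{Lemma}

\begin{proof}
We use induction on $|n|$. By Lemma \ref{restrict} we may assume $U=\supp n$. If $|U|=1$, then $n_Y$ is $0$ or $n$ and the claim is clear. Otherwise all walls in $n^\perp$ are outgoing. We may assume $W_A(n)\ne\emptyset$, and then $An\ne0$, since every cone contains $0$. Note that $An\in n^\perp$.

Choose a finite arrangement of rational hyperplanes such that every wall which is nontrivial up to degree $|n|$ is a union of cells. For $|n'|\le|n|$, the function $c_{n'}$ is constant on each cell of codimension one in $n'^\perp$. Let $\theta$ lie in such a cell of $n^\perp$ with $c_n\ne0$, and assume that the line $\theta+\R An$ meets no cell of codimension $\ge3$. These points are dense in $W_A(n)$, so it suffices to treat them.

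The walls in $n^\perp$ are closed cones not containing $An$. So for large $t$, the point $\theta+tAn$ lies in none of those that contribute to $c_n$. Hence $c_n$ changes its value at some point $\theta'=\theta+tAn$ with $t>0$, which lies in a cell of codimension two. Apply consistency to a small loop around this cell, and expand the logarithm of the product by the Baker--Campbell--Hausdorff formula. The linear terms contribute the jump of $c_n$, up to sign, to the coefficient of $X_n$. The jump is nonzero, so an iterated bracket must contribute as well. Therefore
\[
n=n_1+\dots+n_r,\qquad r\ge2,\quad n_p\in N^+,\quad\theta'\in W_A(n_p)\text{ for all }p .
\]
By induction $\langle\theta',n_Y\rangle\le0$. By skew-symmetry,
\[
\langle An,n_Y\rangle=\sum_{u\in Y,\;v\notin Y}\delta_un_ua_{uv}n_v\ge0 .
\]
Thus $\langle\theta,n_Y\rangle=\langle\theta',n_Y\rangle-t\langle An,n_Y\rangle\le0$.
\end{proof}

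\begin{Corollary}\label{connected}
If $W_A(n)\ne\emptyset$, then $\supp n$ is connected in the adjacency graph.
\end{Corollary}

\begin{proof}
We may assume $n\in N^+$ and $U=\supp n$. Suppose $U=Y\sqcup Y'$ with no edge between $Y$ and $Y'$. Lemma \ref{flow} applies to both sets, so $\langle\theta,n_Y\rangle=0$ on $W_A(n)$. As $W_A(n)$ spans $n^\perp$, the vector $n_Y$ is proportional to $n$. So $Y$ or $Y'$ is empty.
\end{proof}

\section{Folded walls and incoming vectors}

In this section, $\Sigma$ is a labelled matrix with a fixed balanced weight $\rho$ and folded matrix $S=(s_{ij})$. It need not be admissible. We use the same $\rho$ for all its orbit mutations and restrictions.

\subsection{Folded walls}

Give $\R^I$ the standard basis $e_i$ and scalar product. Define $\iota:\R^I\to\R^U$ and a map $n\mapsto\bar n$ from $N$ to $\R^I$ by
\[
(\iota\xi)_u=\rho_u\delta_u^{-1}\xi_{\pi(u)},\qquad \bar n=\sum_u\rho_un_ue_{\pi(u)} .
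\]
Then $\langle\iota\xi,n\rangle=\xi\cdot\bar n$.

Suppose $\Sigma$ is admissible at $k$. Write $E_{k,\ep}$ and $L_{k,\ep}$ for the maps (\ref{EL}) with $X=U_k$. Write $\bar E_{k,\ep}$ and $\bar L_{k,\ep}$ for the maps on $\R^I$ given by the same formulas for the matrix $S$ and the set $\{k\}$. They satisfy (\ref{rel}) for $S$ and the scalar product. For $v\in U_j$ we have
\[
\sum_{u\in U_k}\rho_u[-\ep a_{uv}]_+=\rho_v[-\ep s_{kj}]_+,\qquad
\sum_{u\in U_k}\frac{\rho_u}{\delta_u}[\ep a_{vu}]_+=\frac{\rho_v}{\delta_v}[\ep s_{jk}]_+ .
\]
The second identity follows from the first because $s_{jk}=-s_{kj}$. Hence
\begin{equation}\label{fold}
E_{k,\ep}\,\iota=\iota\,\bar E_{k,\ep},\qquad \overline{L_{k,\ep}n}=\bar L_{k,\ep}\bar n .
\end{equation}

A sequence $\bk=(k_1,\dots,k_r)$ is {\bf allowed} if the orbit mutations in $\mu_\bk\Sigma=\mu_{k_r}\cdots\mu_{k_1}\Sigma$ are successively defined. For a sign sequence $\ep=(\ep_1,\dots,\ep_r)$, let $L_\ep$, $\bar L_\ep$, $\bar E_\ep$ be the composites of the above maps along $\bk$. Put
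\[
D_\ep=\{\xi\in\R^I\mid \ep_p\,(\bar E_{(\ep_1,\dots,\ep_{p-1})}\xi)_{k_p}\ge0\text{ for }1\le p\le r\}.
\]
These polyhedral cones cover $\R^I$. The two maps $\bar E_{k,\pm}$ fix $e_k^\perp$ pointwise. So there is a piecewise linear homeomorphism $T_\bk$ of $\R^I$ which equals $\bar E_\ep$ on $D_\ep$.

\begin{Definition}
A {\bf folded wall} of $\Sigma$ is a pair $(\fc,n)$, where $n\in\pm N^+$ and $\fc\subseteq\R^I$ is a polyhedral cone spanning the hyperplane $\bar n^\perp$, such that $\iota(\fc)\subseteq W_A(n)$.
\end{Definition}

For $J\subseteq I$, let $N_J$ be the span of the $e_u$ with $u\in U_J$, and let $\xi_J$ and $\fc_J$ denote projections to $\R^J$.

\begin{Lemma}\label{transport}
Let $n\in N\setminus\{0\}$, and let $\fc$ be a polyhedral cone of codimension one contained in $\bar n^\perp$.

(1) If $n\in N_J$, then $(\fc,n)$ is a folded wall of $\Sigma$ if and only if $(\fc_J,n)$ is a folded wall of $\Sigma^J$.

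(2) If $\bk$ is allowed and $\fc\subseteq D_\ep$, then $(\fc,n)$ is a folded wall of $\Sigma$ if and only if $(\bar E_\ep\fc,L_\ep n)$ is a folded wall of $\mu_\bk\Sigma$.

(3) In (2), if $\bk=(k)$ and $(\fc,n)$ is a folded wall with $n\in N^+$ and $\bar n\notin\R e_k$, then $L_\ep n\in N^+$.
\end{Lemma}

\begin{proof}
Part (1) follows from Lemma \ref{restrict}. For (2) it suffices to treat one mutation and one implication, since the inverse mutation with the opposite sign gives the same maps. So let $(\fc,n)$ be a folded wall with $n\in N^+$, and suppose $\ep\xi_k\ge0$ on $\fc$.

If $\bar n\notin\R e_k$, the points with $\ep\xi_k>0$ are dense in $\fc$. Apply Lemma \ref{mutwall} and (\ref{fold}) to them and take the closure. This also proves (3). If $\bar n\in\R e_k$, then $n$ is supported in the independent set $U_k$. So $n=pe_u$ by Corollary \ref{connected}. Then $\bar E_{k,\ep}\fc=\fc$ and $L_{k,\ep}n=-n$, and (\ref{simple}) applies.
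\end{proof}

\subsection{Incoming vectors}

Suppose $\Sigma$ is admissible at $k$. Define $\tau_k:\R^I\to\R^I$ by $(\tau_kx)_j=x_j$ for $j\ne k$ and
\[
(\tau_kx)_k=-x_k+\min\Big(\sum_j[s_{kj}]_+x_j,\ \sum_j[-s_{kj}]_+x_j\Big).
\]
This is the tropicalized exchange relation. It does not change when $A$ is replaced by $-A$, and its inverse is the map $\tau_k$ of $\mu_k\Sigma$. We have $\tau_kx=\bar L_{k,\ep}x$ whenever $\ep(Sx)_k\ge0$. In that case $\mu_k(S)\tau_kx=\bar E_{k,\ep}Sx$ by (\ref{rel}). So the composite $\tau_\bk$ along an allowed sequence satisfies
\begin{equation}\label{tau}
\tau_\bk x=\bar L_\ep x\qquad\text{whenever } Sx\in D_\ep .
\end{equation}

\begin{Definition}
A vector $x\in\R^I_{\ge0}$ is {\bf incoming} for $\Sigma$ if $|\supp x|\ge2$ and there is a folded wall $(\fc,n)$ with $n\in N^+$, $\bar n=x$ and $Sx\in\fc$.
\end{Definition}

\begin{Proposition}\label{incoming}
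(1) If $\Sigma$ is not admissible, it has an incoming vector with exactly two nonzero coordinates.

(2) If $\Sigma$ is admissible at $k$ and $x$ is incoming for $\Sigma$, then $\tau_kx$ is incoming for $\mu_k\Sigma$.

(3) If $\Sigma$ is admissible and $x$ is incoming, then $\supp x$ induces a strongly connected subgraph of $\Delta(S)$. In particular $|\supp x|\ge3$.

(4) If $x$ is incoming for $\Sigma$ and $\supp x\subseteq J$, then $x$ is incoming for $\Sigma^J$.
\end{Proposition}

\begin{proof}
(1) There are labels $i\ne j$ such that the block $U_i\times U_j$ has entries of both signs. Exchanging $i$ and $j$ if necessary, assume $s_{ij}\le0$. Choose $u\in U_i$ and $v\in U_j$ with $a_{uv}>0$, and put $n=a_{uv}e_u+e_v$. Apply Lemma \ref{mutwall} to the matrix $\mu_u(A)$, the set $\{u\}$, the sign $+$ and the vector $e_v$. By (\ref{simple}), it shows that $W_A(n)$ contains all $\theta\in n^\perp$ with $\theta_u<0$. So $\fc=\{\xi\in\bar n^\perp\mid\xi_i\le0\}$ gives a folded wall $(\fc,n)$. For $x=\bar n$ we have $Sx\cdot x=0$ and $(Sx)_i=s_{ij}x_j\le0$. Thus $Sx\in\fc$.

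(2) Let $(\fc,n)$ be as in the definition. Since $x\notin\R e_k$, the cone $\fc$ is not contained in $e_k^\perp$. So there is a sign $\ep$ such that $\fc'=\fc\cap\{\ep\xi_k\ge0\}$ spans $x^\perp$ and contains $Sx$. By Lemma \ref{transport}, $(\bar E_{k,\ep}\fc',L_{k,\ep}n)$ is a folded wall and $L_{k,\ep}n\in N^+$. This vector folds to $\tau_kx$, and the cone contains $\bar E_{k,\ep}Sx=\mu_k(S)\tau_kx$.

It remains to check the support. The inverse of $\tau_k$ fixes $ce_l$ for $c>0$ and $l\ne k$, and it negates $ce_k$. So if $\tau_kx$ had only one nonzero coordinate, the same would hold for $x$.

(3) Otherwise $\supp x=K\sqcup K'$, with both parts nonempty and $s_{ij}\ge0$ for $i\in K$, $j\in K'$. By admissibility, $a_{uv}\ge0$ for $u\in U_K$, $v\in U_{K'}$. One of these entries is positive by Corollary \ref{connected}, so one of these $s_{ij}$ is positive. Hence
\[
\langle\iota(Sx),n_{U_K}\rangle=\sum_{i\in K,\;j\in K'}x_is_{ij}x_j>0 .
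\]
This contradicts Lemma \ref{flow}. The last assertion holds because $\Delta(S)$ has no $2$-cycles.

(4) This follows from Lemma \ref{transport}(1), since $(Sx)_J=S_Jx$.
\end{proof}

\section{Proof of the unfolding theorem}

The remaining step compares arbitrary mutations with mutations inside an initial or terminal subset $J$. A superscript $J$ marks objects attached to $\Sigma^J$ and its orbit mutations. We regard $\R^J$ as a subspace of $\R^I$.

\begin{Proposition}\label{reduction}
Let $\Sigma$ be admissible with a balanced weight. Let $J$ be a nonempty proper subset of $I$ which is initial or terminal, and suppose that $\Sigma^J$ is totally admissible. For every allowed sequence $\bk$, there are a sequence $\bl$ in $J$ and an injective linear map $\bar R:\R^J\to\R^I$ with nonnegative matrix such that
\[
\tau_\bk x=\bar R\,\tau^J_\bl x\qquad\text{for all }x\in\R^J_{\ge0}.
\]
\end{Proposition}

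\begin{proof}
Replacing $A$ by $-A$ changes neither admissibility nor the maps $\tau$. So we may assume that $J$ is initial. Put
\[
\Omega=\{\xi\in\R^I\mid\xi_j<0\text{ for all }j\notin J\}.
\]
If $n\in N^+$ and $\theta\in W_A(n)$, then Lemma \ref{flow} gives $\langle\theta,n-n_{U_J}\rangle\ge0$. Therefore
\begin{equation}\label{omega}
\text{if $(\fc,n)$ is a folded wall of $\Sigma$ and $\fc$ meets $\Omega$, then $n\in N_J$.}
\end{equation}

Let $\ep$ and $\eta$ be sign sequences for $\bk$ and for a sequence $\bl$ in $J$. Call the pair $(\ep,\eta)$ {\bf relevant} if the cone
\[
D_{\ep,\eta}=\{\xi\in D_\ep\mid\xi_J\in D^J_\eta\}
\]
has an interior point in $\Omega$. The finitely many relevant cones cover a dense subset of $\Omega$, hence they cover its closure. We will use the following observation.

\smallskip\noindent
$(*)$ \emph{Let $\varphi$ be a continuous function on $\Omega$ which takes both signs and is given on each relevant cone by a nonzero linear form. Then, for some relevant pair, the kernel of this form cuts $D_{\ep,\eta}$ in a cone $\fc$ which has codimension one and meets $\Omega$.}
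\smallskip

Indeed, the zero set of $\varphi$ disconnects $\Omega$, and finitely many cones of codimension $\ge2$ cannot disconnect a convex open set.

We prove by induction on the length of $\bk$ that there are a sequence $\bl$ and a homomorphism $R:N_J\to N$ such that
\begin{itemize}
\item[(i)] $L_\ep n=R\,L^J_\eta n$ for all $n\in N_J$ and all relevant pairs $(\ep,\eta)$;
\item[(ii)] $Re_v\in N^+$ for all $v\in U_J$.
\end{itemize}
For the empty sequence, take $\bl$ empty and let $R$ be the inclusion.

\medskip\noindent
{\bf Step 1. Consequences of (i) alone.}
For any relevant pair, $R=L_\ep(L^J_\eta)^{-1}$. So $R$ is injective, and it is an isometry from the form $\omega$ of $\mu_\bl\Sigma^J$ to that of $\mu_\bk\Sigma$. By (\ref{fold}), the injective map $\bar R=\bar L_\ep(\bar L^J_\eta)^{-1}$ satisfies $\overline{Rn}=\bar R\bar n$. In particular it does not depend on the pair. By (\ref{rel}),
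\begin{equation}\label{pairing}
(T_\bk\xi)\cdot\bar Ry=(T^J_\bl\xi_J)\cdot y\qquad(\xi\in\Omega,\ y\in\R^J).
\end{equation}
We need two further facts.

(a) \emph{$Re_v\in\pm N^+$ for all $v\in U_J$.} Let $j=\pi(v)$. The function $\xi\mapsto(T^J_\bl\xi_J)_j$ takes both signs on $\Omega$, because $T^J_\bl$ is bijective. Let $(\ep,\eta)$ and $\fc$ be given by $(*)$. By (\ref{simple}), $(\bar E^J_\eta\fc_J,e_v)$ is a folded wall of $\mu_\bl\Sigma^J$. Put $n=(L^J_\eta)^{-1}e_v$. Lemma \ref{transport} shows in turn that $(\fc_J,n)$, $(\fc,n)$ and $(\bar E_\ep\fc,L_\ep n)$ are folded walls of $\Sigma^J$, $\Sigma$ and $\mu_\bk\Sigma$. Hence $Re_v=L_\ep n\in\pm N^+$.

(b) \emph{If $Re_v=e_u$, then $\delta_u=\delta_v$.} The map $L_\ep$ is an automorphism of $N^\circ$, and $L^J_\eta$ is an automorphism of its direct summand spanned by the $\delta_z^{-1}e_z$, $z\in U_J$. So $R$ sends the primitive vector $\delta_v^{-1}e_v$ to a primitive vector of $N^\circ$. This vector is $\delta_v^{-1}e_u$, which gives the claim.

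\medskip\noindent
{\bf Step 2. The induction step.}
Suppose that $\bl$ and $R$ satisfy (i) and (ii) for $\bk$, and that $(\bk,k)$ is allowed. We construct $\bl'$ and $R'$ for $(\bk,k)$. Below, $L_{k,\pm}$ refers to $\mu_\bk\Sigma$ and $L^J_{l,\pm}$ refers to $\mu_\bl\Sigma^J$. Deleting the new signs from a relevant pair gives a relevant pair. Put
\[
f(\xi)=(T_\bk\xi)_k .
\]
This function is a nonzero linear form on each relevant cone. So, for a relevant pair of the longer sequences, the last sign of $\ep$ is the sign of $f$ on the interior of the cone.

\smallskip
\emph{Case 1: $\sigma f\ge0$ on $\Omega$ for some sign $\sigma$.} Put $\bl'=\bl$ and $R'=L_{k,\sigma}R$. The last sign in every relevant pair is $\sigma$, so (i) holds.

Let $v\in U_j$ with $j\in J$. If $Re_v$ were supported in $U_k$, then $\bar Re_j=ce_k$ with $c>0$. By (\ref{pairing}) we would have $cf(\xi)=(T^J_\bl\xi_J)_j$, which takes both signs on $\Omega$. So $Re_v$ has a positive coordinate outside $U_k$, and $R'e_v$ has the same coordinate. By (a) for $R'$, we get (ii).

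\smallskip
\emph{Case 2: $f$ takes both signs on $\Omega$.} Let $(\ep,\eta)$ and $\fc$ be given by $(*)$ for $f$. Let $u\in U_k$ and $n=L_\ep^{-1}e_u$. Since $(\bar E_\ep\fc,e_u)$ is a folded wall of $\mu_\bk\Sigma$, the pair $(\fc,n)$ is a folded wall of $\Sigma$. By (\ref{omega}), $n\in N_J$. By Lemma \ref{transport}, $n'=L^J_\eta n$ lies in $\pm N^+$, and $Rn'=e_u$ by (i).

By (ii), $n'\in N^+$, and $Re_v$ is a positive integer multiple of $e_u$ for each $v\in\supp n'$. Injectivity of $R$ now forces $n'=e_{v(u)}$ for a single vertex $v(u)$. Thus
\[
Re_{v(u)}=e_u\qquad(u\in U_k).
\]
Since $\bar R$ is injective, all the $v(u)$ have the same label $l\in J$, and $\bar Re_l=ce_k$ with $c>0$. Conversely, if $v\in U_l$, then $Re_v\in N^+$ folds to a multiple of $e_k$. So it is supported in $U_k$ and is a combination of the $Re_{v(u)}$. By injectivity, $v$ is one of the $v(u)$. Hence $u\mapsto v(u)$ is a bijection from $U_k$ to $U_l$. It preserves $\delta$ by (b).

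Put $\bl'=(\bl,l)$. By (\ref{pairing}), $cf(\xi)=(T^J_\bl\xi_J)_l$ on $\Omega$. So in every relevant pair for $(\bk,k)$ and $\bl'$, the two last signs are equal. By (\ref{EL}),
\[
L_{k,-}=L_{k,+}(1-P),\qquad\text{where }Pn=\sum_{u\in U_k}\delta_u^{-1}\omega(n,e_u)\,e_u .
\]
Likewise $L^J_{l,-}=L^J_{l,+}(1-P^J)$, with $P^J$ defined by a sum over $U_l$. The map $R$ is an isometry, and it matches the basis vectors of $U_l$ and $U_k$ together with their $\delta$. So $RP^J=PR$. Therefore $R'=L_{k,+}R\,L^J_{l,+}$ satisfies
\[
L_{k,\sigma}R=R'L^J_{l,\sigma}\qquad\text{for both signs }\sigma .
\]
This proves (i).

For $v=v(u)$ we have $R'e_v=e_u$. For $v\notin U_l$, the vectors $R'e_v$ and $Re_v$ agree outside $U_k$. By injectivity $Re_v$ is not supported in $U_k$, so $R'e_v$ has a positive coordinate. By (a) for $R'$, we get (ii). The induction is complete.

\medskip\noindent
{\bf Step 3. Conclusion.}
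By (ii), the matrix of $\bar R$ is nonnegative. Let $x\in\R^J_{\ge0}$. Since $J$ is initial, $(Sx)_j\le0$ for $j\notin J$. So $Sx$ lies in the closure of $\Omega$, hence in a relevant cone $D_{\ep,\eta}$. Since $(Sx)_J=S_Jx$, formula (\ref{tau}) gives
\[
\tau_\bk x=\bar L_\ep x=\bar R\,\bar L^J_\eta x=\bar R\,\tau^J_\bl x .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Restriction commutes with orbit mutation, so the restrictions of an unfolding are unfoldings.

For the converse we use induction on the number of components. There is nothing to prove if there is only one. Otherwise write $I=J_1\sqcup J_2$, where $J_1$ and $J_2$ are nonempty unions of components and $J_1$ is initial. By induction, $\Sigma^{J_1}$ and $\Sigma^{J_2}$ are totally admissible. Fix a balanced weight. Its folded matrix $S$ satisfies $\Delta(S)=\Delta(B)$.

Suppose that $\Sigma$ is not totally admissible. Then there is an allowed sequence $\bk$ such that $\mu_\bk\Sigma$ is not admissible. By Proposition \ref{incoming}(1), $\mu_\bk\Sigma$ has an incoming vector $z$ with $|\supp z|=2$. The reversed sequence is allowed for $\mu_\bk\Sigma$ by Lemma \ref{commute}. So $x=\tau_\bk^{-1}z$ is incoming for $\Sigma$, by Proposition \ref{incoming}(2).

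By Proposition \ref{incoming}(3), $\supp x$ is contained in $J_1$ or in $J_2$. Call this set $J$. Proposition \ref{reduction} gives $z=\bar Ry$ with $y=\tau^J_\bl x$. By Proposition \ref{incoming}(4) and (2), $y$ is incoming for the admissible labelled matrix $\mu_\bl\Sigma^J$. Hence $y\ge0$, and $|\supp y|\ge3$ by Proposition \ref{incoming}(3).

The matrix of $\bar R$ is nonnegative, so its columns indexed by $\supp y$ are all supported in $\supp z$. These are at least three linearly independent vectors in a space of dimension two, which is a contradiction.
\end{proof}

\section{Applications to positivity, $F$-polynomials and sign-coherence}

\subsection{Principal coefficients}

Let $\Sigma$ be an unfolding of $B$, and let $\widehat B=\left(\begin{smallmatrix}B&-\mathrm{Id}\\\mathrm{Id}&0\end{smallmatrix}\right)$, indexed by $I\sqcup I'$. After a sequence of mutations in $I$, the columns of the lower left block are the {\bf $c$-vectors} of $B$. A vector is {\bf sign-coherent} if its entries are all $\ge0$ or all $\le0$.

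For each $u\in U$, add a vertex $u'$ with label $\pi(u)'$ and put $a_{u'u}=1=-a_{uu'}$. Give it the same $\delta$ and the same weights as $u$. This is a covering $\widehat\Sigma$ of $\widehat B$. The new components are points, so $\widehat\Sigma$ is an unfolding by Theorem \ref{main}. Attach an indeterminate to each vertex of $\widehat\Sigma$. An orbit mutation at $k\in I$ changes the variables at all vertices of $U_k$ by the usual exchange relations.

The following reduction to finite rank is the one used in \cite[Section 7]{HL}.

\begin{Lemma}\label{finite}
Apply a sequence of orbit mutations in $I$ to $\widehat\Sigma$, and let $v\in U$. The resulting variable at $v$ and the resulting column $(a_{u'v})_{u\in U}$ are a cluster variable and a $c$-vector of the cluster algebra with principal coefficients of a finite principal submatrix of $A$.
\end{Lemma}

\begin{proof}
We claim that for each finite set $Y$ of vertices, some finite sequence of ordinary mutations in $U$ gives the same variables, rows and columns at $Y$. We use induction on the number of orbit mutations. Let the last one be at $k$. Let $X$ be the finite set of vertices of $U_k$ which lie in $Y$ or are adjacent to $Y$ just before it. Apply the induction hypothesis to the union of $Y$, $X$ and the neighbours of $X$. Then mutate at the vertices of $X$. This proves the claim.

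Now take $Y=\{v\}$. The finite sequence involves only $v$, the mutated vertices and their neighbours, which form a finite set.
\end{proof}

For skew-symmetrizable integer matrices of finite rank, cluster variables are Laurent polynomials with nonnegative coefficients, and $c$-vectors are sign-coherent \cite[Theorem 4.10 and Corollary 5.5]{GHKK}. The latter property is equivalent to all $F$-polynomials having constant term $1$ \cite[Proposition 5.6]{FZ4}. Here an $F$-polynomial is a cluster variable with principal coefficients in which the initial cluster variables are set equal to $1$.

\subsection{Positivity and $F$-polynomials}

\begin{Theorem}\label{positive}
Let $B$ be an integer matrix with an equivariant unfolding, for instance one mutation equivalent to a matrix satisfying (\ref{cyc}). In the cluster algebra with principal coefficients at $B$, every cluster variable is a Laurent polynomial in the initial variables with nonnegative integer coefficients. Every $F$-polynomial has constant term $1$.
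\end{Theorem}

\begin{proof}
Identify all initial variables of $\widehat\Sigma$ which have the same label. This substitution is defined on subtraction-free expressions. After any sequence of orbit mutations we have $\sum_{u\in U_i}[\pm a_{uv}]_+=[\pm b_{ij}]_+$ for $v\in U_j$ and $i\in I\sqcup I'$, because $\widehat\Sigma$ is an unfolding with weight $1$. So the substitution sends the exchange relation at $v$ to the exchange relation at $j$.

By induction and Lemma \ref{finite}, each cluster variable of $B$ is the image of a cluster variable of a skew-symmetrizable matrix of finite rank. Identifying variables preserves nonnegativity of coefficients and the constant term of the $F$-polynomial.
\end{proof}

\begin{Remark}
The theorem applies to every matrix in the mutation class of $B$. So the separation formula \cite[Theorem 3.7]{FZ4} gives positivity in every cluster and over every semifield. Li and Pan \cite{LP} obtain positivity for all cluster algebras whose matrix is assumed to be total. What is new here is that the matrices above are total, and that both properties descend directly from the skew-symmetrizable case.
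\end{Remark}

\subsection{Real matrices}

\begin{Theorem}\label{real}
(1) If a real matrix has an unfolding, then every matrix in its mutation class has sign-coherent $c$-vectors.

(2) For an acyclic real sign-skew-symmetric matrix $B$, the following are equivalent:
\begin{itemize}
\item[(a)] $-b_{ij}b_{ji}\in\mathcal K$ for all $i,j$;
\item[(b)] $B$ has an unfolding;
\item[(c)] $B$ is total and all its $c$-vectors are sign-coherent.
\end{itemize}
\end{Theorem}

\begin{proof}
(1) Having an unfolding is invariant under mutation, so it suffices to treat $B$ itself. Apply Lemma \ref{commute} to $\widehat\Sigma$. After any sequence of mutations, the $j$-th $c$-vector of $B$ has the entries
\[
\rho_v^{-1}\sum_{u\in U_i}\rho_ua_{u'v}\qquad(i\in I),
\]
where $v\in U_j$ is fixed. By Lemma \ref{finite}, the numbers $a_{u'v}$ are all $\ge0$ or all $\le0$.

(2) Theorem \ref{exist}(2) gives (a)$\Rightarrow$(b). Part (1) and Theorem \ref{total} give (b)$\Rightarrow$(c). Assume (c), and mutate only at $i$ and $j$. This shows that the $c$-vectors of $B_{\{i,j\}}$ are sign-coherent. By \cite[Theorem 7.1]{AC}, the $c$-vectors of $\left(\begin{smallmatrix}0&-b\\c&0\end{smallmatrix}\right)$ with $b,c>0$ are sign-coherent exactly when $bc\in\mathcal K$. Since $0\in\mathcal K$, we obtain (a).
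\end{proof}

\end{document}
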